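\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{Proof}
{\begin{trivlist}\item[]{{\sc Proof.}}}{\hfill{$\square$}\end{trivlist}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The Griesmer threshold of linear codes for $b$-symbol read channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
\textbf{Abstract} Kurz proved that $k$-dimensional linear codes over $\F_q$ attain the Griesmer bound for the $b$-symbol metric once the minimum distance $d$ exceeds an unspecified threshold. We show that $d\ge 14(k+b)\,q^{k-b}(q^b-1)/(q-1)$ suffices for all $q$ and all $k>b\ge 2$. We also determine the true order of the threshold as $q\to\infty$, for every such pair $k,b$. It is $q^{k-1}$ if $k-b$ does not divide $b$, it is $q^b$ if $k-b\ge 2$ divides $b$, and it is constant if $k=b+1$.

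\section{Introduction}
A $b$-symbol read channel outputs overlapping blocks of $b$ consecutive symbols. The matching metric goes back to Cassuto and Blaum \cite{CB} for $b=2$ and to Yaakobi, Bruck, and Siegel \cite{YBS} in general. For large minimum distances the relevant restriction on a linear code is an analogue of the Griesmer bound \cite{Gr}, see Luo et al.\ \cite{LEGLO}. Kurz \cite{Ku2} showed that, for fixed $q$, $k$, and $b$, this bound is attained for all but finitely many minimum distances $d$. His proof starts from his corresponding theorem for additive codes \cite{Ku1} and connects the coordinates of an additive code one at a time, using entire Singer cycles as links. It does not state where the exceptions end, and we know of no later work that does. For the Hamming metric much more is known. The exceptions are finite in number by the construction of Solomon and Stiffler \cite{SS}, and for $k\ge3$ and $q\ge 2k-3$ the last one is $d=(k-2)q^{k-1}-(k-1)q^{k-2}$, see Maruta \cite{Ma}.

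Our aim is to locate the last exception for the $b$-symbol metric. We show that it is always smaller than $56kq^{k-1}$, and we determine it up to a factor $O(k)$ when $q$ is large. The construction does not use the results of \cite{Ku1}, and it gives an explicit threshold for additive codes as well.

Section~\ref{sec_prelim} fixes the notation and translates the problem into geometry. Section~\ref{sec_constr} contains the construction, which leads to the explicit threshold in Theorem~\ref{thm_main}. In Section~\ref{sec_order} we prove lower bounds and obtain the order of the threshold in Theorem~\ref{thm_order}. Section~\ref{sec_concl} states what is left open.

\section{Preliminaries}
\label{sec_prelim}
Throughout, $q$ is a prime power, $k>b\ge 2$, and
\[
 c:=k-b,\qquad g:=\gcd(b,c),\qquad V:=\F_q^k,\qquad [i]:=\tfrac{q^i-1}{q-1}.
\]
We will use $[i]\equiv[i\bmod j]\pmod{[j]}$ and $\gcd([k],[c])=[g]$. An $i$-space is an $i$-dimensional subspace of $V$.

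The \emph{$b$-weight} of $y\in\F_q^n$ is the number of indices $i$, taken modulo $n$, with $(y_i,\dots,y_{i+b-1})\ne 0$. Let $n_q^b(k,d)$ be the least length of a $k$-dimensional linear code over $\F_q$ whose non-zero codewords have $b$-weight at least $d$. The \emph{Griesmer bound} \cite[Theorem 1]{LEGLO} reads
\[
 n_q^b(k,d)\ge G(d):=\left\lceil\frac{g_q(k,q^{b-1}d)}{[b]}\right\rceil,
 \qquad\text{where}\quad g_q(k,\delta):=\sum_{j=0}^{k-1}\left\lceil\frac{\delta}{q^j}\right\rceil .
\]
As $G$ is strictly increasing, a code attaining the bound has minimum distance exactly $d$. The \emph{threshold} $D_q^b(k)$ is the largest $d$ with $n_q^b(k,d)>G(d)$.

A \emph{system} is a finite multiset of $b$-spaces. To a subspace $X$ we assign the following function on the hyperplanes $H$ of $V$:
\[
 f_X(H):=\begin{cases}q^{\max\{\dim X-b,\,0\}}&\text{if }X\le H,\\ 0&\text{otherwise.}\end{cases}
\]
In particular, $f_{\{0\}}=1$ and $f_V=0$. For a multiset $\cX$ of subspaces let $f_{\cX}:=\sum_{X\in\cX}f_X$. For a system $\cS$, the value $f_{\cS}(H)$ counts the elements of $\cS$ in $H$. If $\dim X=b+i$ with $0\le i\le c$, then
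\begin{equation}\label{eq_w}
 \sum_H f_X(H)=w_i:=q^i[c-i]=[c]-[i].
\end{equation}
If $X$ runs through the $q+1$ subspaces of dimension $p$ between a $(p-1)$-space $X^-$ and a $(p+1)$-space $X^+$, then
\begin{equation}\label{eq_pencil}
 \sum_X f_X=\begin{cases}qf_{X^-}+f_{X^+}&\text{if }p>b,\\ f_{X^-}+qf_{X^+}&\text{if }p<b,\end{cases}
\end{equation}
since a hyperplane through $X^-$ contains either one or all of them.

Let $v_0,\dots,v_{n-1}$ be the columns of a generator matrix and $S_i:=\langle v_i,\dots,v_{i+b-1}\rangle$, with indices modulo $n$. The codeword given by a linear form with kernel $H$ has $b$-weight $n-\#\{i: S_i\le H\}$. By enlarging the $S_i$ to $b$-spaces and adding arbitrary further $b$-spaces, we see that $n_q^b(k,d)\le n$ implies the existence of a system $\cS$ with $\#\cS=n$ and $f_{\cS}\le n-d$. Such systems describe additive codes \cite{BLP}. For the converse we need an ordering, as in the $b$-chains of \cite{Ku2}.

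\begin{Definition}
A \emph{tour} is a cyclic sequence $v_0,\dots,v_{n-1}$ in $V$, with $n\ge b$, in which any $b$ consecutive vectors are linearly independent. Its system is $\{S_0,\dots,S_{n-1}\}$. A system is \emph{closed} if it is the system of a tour. A \emph{flag} is a chain of subspaces of dimensions $1,\dots,b-1$. The tour \emph{visits} the flags $\langle v_i\rangle<\langle v_i,v_{i+1}\rangle<\dots<\langle v_i,\dots,v_{i+b-2}\rangle$.
\end{Definition}

A closed system $\cS$ with $\#\cS=n$ and $f_{\cS}\le n-d$, where $d\ge1$, proves $n_q^b(k,d)\le n$. Given $n$ and $d$, we always write
\begin{equation}\label{eq_h}
 s:=n-d,\qquad h:=s[k]-n[c]=nq^c[b]-d[k]=sq^c[b]-d[c].
\end{equation}
Thus $h=\sum_H(s-f_{\cS}(H))$ for every system with $n$ elements. The next lemma expresses the Griesmer bound in terms of $h$. The same expansions describe the lengths of divisible codes \cite{KK}.

\begin{Lemma}\label{lem_arith}
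Let $d\ge 1$.
\begin{itemize}
\item[(a)] If $h=\sum_{i=0}^{c-1}\varepsilon_iw_i$ with integers $\varepsilon_i\ge 0$, then $n\ge G(d)$.
\item[(b)] If $n=G(d)$, then $h$ has such a representation with $\varepsilon_0\le[k]$, with $\varepsilon_i\le q$ for $i\ge1$, and with $\sum_{i\ge1}\varepsilon_i\le c(q-1)$.
\end{itemize}
\end{Lemma}
\begin{Proof}
Suppose that $d=\sigma q^c-\sum_{i=0}^{c-1}\varepsilon_iq^i$ with integers $\sigma$ and $\varepsilon_i\ge0$. Put $L:=\sigma[k]-\sum\varepsilon_i[b+i]$. Rounding term by term gives $g_q(k,q^{b-1}d)\le L$, with equality if all $\varepsilon_i<q$. From $q^i[k]-q^c[b+i]=w_i$ we get
\begin{equation}\label{eq_L}
 h=\sum\varepsilon_iw_i+q^c\,(n[b]-L).
\end{equation}

(a) Modulo $q^c$ we have $(q-1)h\equiv d$ and $(q-1)w_i\equiv-q^i$. So $d$ has the above form, and (\ref{eq_L}) gives $n[b]=L$.

(b) Write $d$ in the above form with all $\varepsilon_i<q$. Then $0\le n[b]-L<[b]$. Since $q^c=qw_{c-1}$, Equation~(\ref{eq_L}) shows that $h$ has a representation, and also that $h\le q^c(c+[b]-1)\le q^c[k-1]$. Now take the representation with $(\varepsilon_0,\varepsilon_1,\dots)$ lexicographically largest. Then $\varepsilon_0\le h/q^{c-1}\le[k]$. For $1\le i\le j<c$ we have $w_i+qw_j=qw_{i-1}+w_{j+1}$, where $w_c=0$. By maximality, $\varepsilon_j\le q$ for all $j\ge1$, with equality at most once.
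\end{Proof}

Apart from the prescribed subspaces, the following is the Singer construction of \cite{Ku2}.

\begin{Lemma}\label{lem_singer}
Any two $b$-spaces belong to a closed system $\cS$ with $\#\cS=[k]$ and $f_{\cS}=[c]$. We call the underlying tour a \emph{Singer tour}.
\end{Lemma}
\begin{Proof}
Identify $V$ with $\F_{q^k}$, let $\alpha$ be primitive, and take the tour $1,\alpha,\dots,\alpha^{[k]-1}$. Then $S_i=\alpha^iS_0$. For each hyperplane $H$ the set $\{y: yS_0\le H\}$ is a $c$-space, so $f_{\cS}=[c]$. We have $\dim(S_0\cap S_i)=b-i$ for $0\le i\le\min\{b,c\}$. Hence every pair of $b$-spaces is equivalent under $\operatorname{GL}(V)$ to a pair $(S_0,S_i)$.
\end{Proof}

\section{Attaining the Griesmer bound beyond an explicit threshold}
\label{sec_constr}
By Lemma~\ref{lem_arith} we are looking for a closed system with function $s-f_{\cX}$, where $\cX$ contains $\varepsilon_i$ subspaces of dimension $b+i$. We will assemble it from $O(k)$ large pieces, each of which is closed already. In this way only $O(k)$ Singer tours are needed as links. We begin with operations on tours.

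\begin{Lemma}\label{lem_basis}
Let $u_1,\dots,u_m$ and $v_1,\dots,v_m$ be two linearly independent lists. There are $u_1',\dots,u_m'$ with $\langle u_1',\dots,u_i'\rangle=\langle u_1,\dots,u_i\rangle$ for all $i$ such that any $m$ consecutive members of $u_1',\dots,u_m',v_1,\dots,v_m$ are independent.
\end{Lemma}
\begin{Proof}
Let $U_i:=\langle u_1,\dots,u_i\rangle$. For $i=m,\dots,1$ choose $u_i'\in U_i$ outside $U_{i-1}$ and outside $Y:=\langle u_{i+1}',\dots,u_m',v_1,\dots,v_{i-1}\rangle$. We have $U_i\not\le Y$, because $U_i+Y\ge U_m$ and $\dim Y=m-1$. So the choice is possible, as no vector space is the union of two proper subspaces.
\end{Proof}
Note that the conclusion depends on the second list only through the spaces $\langle v_1,\dots,v_i\rangle$.

\begin{Lemma}\label{lem_surgery}
Let $T$ be a tour with system $\cS$, and let $S\in\cS$.
\begin{itemize}
\item[(a)] If $T$ shares a flag with a tour $T'$ having system $\cS'$, then $\cS+\cS'$ is the system of a tour that visits all flags of $T$ and $T'$.
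\item[(b)] If $\Phi_1,\dots,\Phi_r$ are flags in $S$, then $\cS+(r+1)b\cdot S$ is the system of a tour that visits these flags and all flags of $T$.
\item[(c)] The system $\cS+S$ is closed.
\end{itemize}
\end{Lemma}
\begin{Proof}
(a) Let both tours start with the common flag and concatenate them. For $j\le b$, the span of the $j$ vectors starting at any given position is unchanged.

(b) Let $\Phi_0$ be a flag in $S$ that is visited by $T$. Choose ordered bases of $S$ whose initial segments span $\Phi_0,\dots,\Phi_r$. By Lemma~\ref{lem_basis} we can adjust each basis to its cyclic successor without changing its flag. Their concatenation is then a tour with system $(r+1)b\cdot S$, and (a) applies.

(c) If $S=\langle v_1,\dots,v_b\rangle$, replace this block of $T$ by
\[
 v_1,\ v_1+v_2,\ v_2+v_3,\ \dots,\ v_{b-1}+v_b,\ v_b .
\]
For $j\le b$ the first $j$ vectors of the old and of the new block have the same span, and so do the last $j$. Hence $S$ occurs once more and nothing else changes.
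\end{Proof}
Part (a) is a variant of the concatenation lemma in \cite{Ku2}. Part (c) imitates knot insertion for B-splines \cite{Bo}. It allows us to raise the positive multiplicities in a closed system at will.

\begin{Definition}
A \emph{brick} is a non-empty system $\cB$ contained in a closed system $\overline{\cB}$ with $f_{\overline{\cB}}=b\cdot f_{\cB}$. We call $f_{\cB}$ a \emph{brick function}. A \emph{family} consists of images of one brick under elements of $\operatorname{GL}(V)$ that fix all vectors of a common hyperplane.
\end{Definition}
A single $b$-space is a brick, and a single brick is a family.

\begin{Proposition}\label{prop_assembly}
Let $f=\sum_j m_jf_{\cB_j}$ with integers $m_j\ge5b$ and bricks $\cB_j$ that can be grouped into $r$ families. For all integers $\lambda>r$ and $0\le\varepsilon\le[k]$ there are a closed system $\cS$ and a system $\cE$ with $\#\cE=\varepsilon$ and $f_{\cS}=f+\lambda[c]-f_{\cE}$.
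\end{Proposition}
\begin{Proof}
In the $i$th family choose a brick $\cB$ and an element $R_i\in\cB$. Let $H_i$ be the hyperplane of the family. By Lemma~\ref{lem_singer} there are Singer tours $Z_i$ containing $R_i$ and $R_{i+1}$, with indices modulo $r$. By Lemma~\ref{lem_surgery}(b), $\overline{\cB}+4b\cdot R_i$ is the system of a tour that visits a flag of $Z_{i-1}$, a flag of $Z_i$, and a flag in $R_i\cap H_i$. The images of this tour that belong to the other bricks of the family also visit the third flag. So Lemma~\ref{lem_surgery}(a) merges all these tours and $Z_1,\dots,Z_r$ into one tour.

Now use Lemma~\ref{lem_surgery}(c). Raise the contribution of each $\cB_j$ to $\overline{\cB}_j+(m_j-b)\cB_j$. Then add $\lambda-r$ copies of the system of $Z_1$, leaving out $\varepsilon$ elements of the last copy.
\end{Proof}

Our other bricks are orbits of the multiplicative group of a field. As unordered systems they are variants of the partial spreads obtained from field extensions or lifted MRD codes, see \cite{Be,Ku1}.

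\begin{Lemma}\label{lem_brick}
Let $U\not\le W$ be subspaces with $u:=\dim U\le b\le w:=\dim W$. Then
\begin{equation}\label{eq_brick}
 q^{w-b}f_{U\cap W}+q^{b-u}f_{U+W}-f_U-f_W
\end{equation}
is a brick function.
\end{Lemma}
\begin{Proof}
Let $Z:=U\cap W$, $W=Z\oplus A$, $t:=\dim A$, and $m:=b-\dim Z$, so that $1\le m\le t$. Identify $A$ with $\F_{q^t}$ and let $\alpha\in\F_{q^t}^*$ act on $U\oplus A$, trivially on $U$ and by multiplication on $A$. Call a $b$-space $S$ \emph{admissible} if $S\cap U=Z$ and $S+A=U+A$. Equivalently, $S$ has a basis consisting of a basis of $Z$ followed by vectors $\beta_j+\mu_j$, $1\le j\le m$, where the $\beta_j\in U$ span $U$ modulo $Z$ and the $\mu_j\in A$ are independent. Such spaces exist since $u\le b\le w$.

We claim that, for admissible $S$, the multiset $\cB:=\{\alpha S:\alpha\in\F_{q^t}^*\}$ has the function (\ref{eq_brick}). Let $H=\ker\varphi$. If $Z\not\le H$, both sides vanish, so let $Z\le H$. Then $\alpha S\le H$ means $\varphi(\alpha\mu_j)=-\varphi(\beta_j)$ for all $j$. If $A\not\le H$, these are $m$ independent linear equations for $\alpha$. They have $q^{t-m}=q^{w-b}$ solutions, and $0$ is one of them iff $U\le H$. If $A\le H$, then all $q^t-1$ values of $\alpha$ are solutions if $U\le H$, and none is otherwise. In each case the count agrees with (\ref{eq_brick}).

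Let $\zeta\in\F_{q^t}$ be primitive. By Lemma~\ref{lem_basis}, after a triangular change of the basis of $S$, any $m$ consecutive members of $\mu_1,\dots,\mu_m,\zeta\mu_1,\dots,\zeta\mu_m$ are independent. Concatenate the images of this basis under $1,\zeta,\dots,\zeta^{q^t-2}$. Any $b$ cyclically consecutive vectors consist of the basis of $Z$ and of $m$ vectors with $U$-components $\beta_1,\dots,\beta_m$ and independent $A$-components. So we obtain a tour whose system is a sum of $b$ orbits of admissible spaces, one of which is $\cB$.
\end{Proof}

\begin{Corollary}\label{cor_pieces}
Let $X'$ be a $(b+i)$-space with $0\le i<c$.
\begin{itemize}
\item[(a)] If $X'<X$ and $\dim X=2b+i$, then $q^i+f_X-f_{X'}$ is a sum of two brick functions.
\item[(b)] If $U\oplus X'=V$ and $\dim U\le b$, then $q^i-f_U-f_{X'}$ is a brick function.
\item[(c)] If $U<X$, $\dim X=b+j$, and $\dim U=b-j-lc$ with $j\ge1$ and $l\ge0$, then $f_X+f_U$ is a sum of $2l+3$ brick functions.
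\end{itemize}
\end{Corollary}
\begin{Proof}
Part (b) is a case of Lemma~\ref{lem_brick}. For (a), apply the lemma to a complement $U$ of $X'$ in $X$ and to $W=X'$, and add the brick $\{U\}$. For (c) with $l=0$, apply it to two $b$-spaces with intersection $U$ and sum $X$, and add both of them. For $l>0$ choose $U<U'<X$ with $\dim U'=\dim U+c$, and a $b$-space $W$ with $W\cap U'=U$. Then $W+U'=V$, so $f_U-f_{U'}-f_W$ is a brick function. Add $\{W\}$ and use induction.
\end{Proof}

Assume for the moment that $c\nmid b$. We arrange these pieces in a directed graph. Fix a basis $e_1,\dots,e_k$ of $V$ and put $F_p^+:=\langle e_1,\dots,e_p\rangle$ and $F_p^-:=\langle e_{k-p+1},\dots,e_k\rangle$. The vertices are the pairs $(i,\omega)$ with \emph{index} $0\le i\le c$ and sign $\omega\in\{+,-\}$. Put $x_i^\omega:=f_{F^\omega_{b+i}}$, so that $x_c^\omega=0$.

For $0\le i<c$ write $i+b=i'+l_ic$ with $1\le i'\le c$. Let $\omega':=\omega$ if $l_i=0$ and $\omega':=-\omega$ otherwise. We draw an arc from $(i',\omega')$ to $(i,\omega)$ with the \emph{label}
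\[
 a_i^\omega:=q^i+x_{i'}^{\omega'}-x_i^\omega\quad(i\ge1),\qquad a_0^\omega:=1+x_{0'}^{\omega'} .
\]
This label is a sum of $2l_i+2$ brick functions, plus the brick function $x_0^\omega$ if $i=0$. For $l_i=0$ this is Corollary~\ref{cor_pieces}(a). Otherwise add (b) and (c) with $U=F_{c-i}^{-\omega}$. Since $\sum_i l_i=b-1$, all labels together use $2(2k-1)$ bricks.

Along an arc the index decreases by $b$ modulo $c$. So the vertices with $g\mid i$ form two \emph{main paths} from index $c$ to index $0$, each meeting every multiple of $g$ once. The other vertices lie on cycles, on which any $c/g$ consecutive indices exhaust one residue class modulo $g$. Labels telescope along a path, and their sum along a main path is the constant $[c]/[g]$.

\begin{Example}
For $b=2$ and $k=5$ one main path is $(3,+)\to(1,+)\to(2,-)\to(0,-)$. Its labels are $q-x_1^+$, $\;q^2+x_1^+-x_2^-$, and $1+x_2^-$. The first comes from $q^3$ lines that partition the points outside a plane, and the last from a line spread of a hyperplane.
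\end{Example}

We need one more operation. For $1\le p<k$ let $\Gamma_p^+$ consist of the $q$ maps $e_p\mapsto e_p+\kappa e_{p+1}$ with $\kappa\in\F_q$ and the swap $e_p\leftrightarrow e_{p+1}$, each fixing the remaining basis vectors. Define $\Gamma_p^-$ in the same way for the reversed basis. The images of a brick under $\Gamma_p^\omega$ form two families. The images of $F_p^\omega$ are the $q+1$ spaces between $F_{p-1}^\omega$ and $F_{p+1}^\omega$. The spaces $F_j^\omega$ with $j\ne p$ and $F_j^{-\omega}$ with $j\ne k-p$ are fixed.

To \emph{spread} an arc with label $a$ at one of its ends $(i,\omega)$, where $0<i<c$, means to replace $q$ copies of $a$ by its $q$ images under $\Gamma^\omega_{b+i}\setminus\{\mathrm{id}\}$. The subspace at the other end is fixed by these maps. Indeed, either the two signs agree and the dimensions differ, or the signs differ and the dimensions add up to more than $k$. By (\ref{eq_pencil}), spreading at the tail therefore adds
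\[
 \Delta_i^\omega:=qx_{i-1}^\omega-(q+1)x_i^\omega+x_{i+1}^\omega ,
\]
and spreading at the head subtracts $\Delta_i^\omega$.

The labels $a^\omega_{c-1}$ have the largest constant term, and we avoid them altogether. With $j:=(c-1)'$ and $P:=F_1^{-\omega}$ we use instead
\begin{align}
 \tilde a^\omega&:=\sum_{\gamma\in\Gamma_1^{-\omega}}\bigl(x_j^{-\omega}+f_{\gamma P}\bigr)+q\bigl(q^{c-2}-f_{F_2^{-\omega}}-x_{c-2}^\omega\bigr)\notag\\
 &\phantom{:}=(q+1)a_{c-1}^\omega-\Delta_{c-1}^\omega-(q^c-1).\label{eq_tilde}
\end{align}
The equality follows from (\ref{eq_pencil}); note that $l_{c-1}\ge1$ since $b\ge2$. By Corollary~\ref{cor_pieces}, $\tilde a^\omega$ consists of the images of $2l_{c-1}+1$ bricks under $\Gamma_1^{-\omega}$ and of $q$ copies of one further brick.

\begin{Proposition}\label{prop_flow}
Let $c\nmid b$ and $n=G(d)$, and let the $\varepsilon_i$ be as in Lemma~\ref{lem_arith}(b). There are an integer $s'\equiv s\pmod{[c]}$ with $s'\le(20b+6c+1)[c]$ and a multiset $\cX$, consisting of $\varepsilon_i$ subspaces of dimension $b+i$ for each $1\le i<c$, such that $s'-f_{\cX}$ satisfies the hypothesis of Proposition~\ref{prop_assembly} with $r\le8k-4$.
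\end{Proposition}
\begin{Proof}
We build an integer combination of labels, of their images, and of $\tilde a^\pm$. The coefficients are checked at the end. Put $K:=5b+c$ and $T:=\sum_{i\ge1}\varepsilon_i\le c(q-1)$.

\emph{Step 1: a constant function.} Take $(q+1)K$ copies of every label. Their sum is $2(q+1)K[c]$. For both signs, replace all copies of $a_{c-1}^\omega$ by $K$ copies of $\tilde a^\omega$, and spread the arc leaving $(c-1,\omega)$ at its tail $K$ times. For each $i$ with $c-g<i<c-1$, spread both arcs at the vertex $(i,+)$ exactly $5b$ times. All terms $\Delta_i^\omega$ cancel. By (\ref{eq_tilde}) the sum is now
\[
 2(q+1)K[c]-2K(q^c-1)=4K[c].
\]

\emph{Step 2: the subspaces.} We change the sum into a constant minus $\sum_{i\ge1}\varepsilon_ix_i^{\omega_i}$, for suitable signs $\omega_i$.

Let $g=1$ and fix a main path. If the index $i$ precedes $c-1$ on it, add $\varepsilon_i$ times the initial segment ending at $i$. Otherwise subtract $\varepsilon_i$ times the final segment starting at $i$.

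Let $g\ge2$. For $1\le j<g$ let $E_j$ be the sum of the $\varepsilon_i$ with $i\equiv j\pmod g$. Consider the equations
\begin{equation}\label{eq_xi}
 (q+1)\xi_j-q\xi_{j+1}-\xi_{j-1}=E_j\quad(1\le j<g),\qquad \xi_0=\xi_g=0 .
\end{equation}
Whenever the right-hand sides are non-negative, each $\xi_j$ is at least a weighted mean of its two neighbours, so all $\xi_j\ge0$. Applied to the homogeneous equations, this shows that (\ref{eq_xi}) has a unique rational solution. Multiplying by $[j]$ and summing gives $[g]\xi_{g-1}=\sum_j[j]E_j$. Modulo $[g]$ the right-hand side is $-h\equiv0$. So $\xi_{g-1}$ is an integer, and by (\ref{eq_xi}) so is every $\xi_j$. If $\xi_m$ is maximal, where $1\le m<g$, then summing the equations with $j\ge m$ gives $(q-1)\xi_m\le q\xi_m-\xi_{m-1}+\xi_{g-1}\le T$. Hence $0\le\xi_j\le c$ for all $j$.

Now do the following.
\begin{itemize}
\item For $1\le i<c$ with $g\mid i$, add $\varepsilon_i$ times an initial segment of a main path ending at index $i$.
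\item For $1\le i<c$ with $i\equiv j\pmod g$, where $1\le j<g$, add $\varepsilon_i$ times the shortest path from $(c-g+j,+)$ to a vertex of index $i$. This path may be empty.
\item For $1\le j<g$, spread the arc leaving $(c-g+j,+)$ at its tail $\xi_j$ times.
\item Add $q\xi_1$ times the initial segment of a main path ending at $(c-g,+)$.
\end{itemize}
Besides constants and the desired terms, the second item contributes $\sum_jE_jx^+_{c-g+j}$. By (\ref{eq_xi}) the third contributes $q\xi_1x^+_{c-g}-\sum_jE_jx^+_{c-g+j}$, and the fourth contributes $-q\xi_1x_{c-g}^+$. These cancel.

No path used in this step contains an arc entering index $c-1$. So each has constant term at most $[c-1]$, and the constant grows by at most $(T+qc)[c-1]\le2c[c]$.

\emph{Step 3: distinct hyperplanes.} Let $a$ be the label of the arc leaving $(c-1,\omega_{c-1})$. Choose $\varepsilon_{c-1}\le q$ different ones among its $q$ images from Step 1, and replace one copy of each by $a$. This exchanges the term $-\varepsilon_{c-1}x_{c-1}^{\omega_{c-1}}$ for $-\sum f_X$, taken over $\varepsilon_{c-1}$ different hyperplanes $X$. The sum now has the form $s'-f_{\cX}$ with $\cX$ as required.

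\emph{Step 4: the residue of $s'$.} Summing over all hyperplanes gives $s'[k]\equiv\sum\varepsilon_iw_i\equiv s[k]\pmod{[c]}$. Hence $s'\equiv s$ modulo $[c]/[g]$. Adding fewer than $[g]$ main paths, so none if $g=1$, we reach $s'\equiv s\pmod{[c]}$. Then $s'\le(4K+2c+1)[c]=(20b+6c+1)[c]$.

\emph{Step 5: the coefficients.} Arcs were replaced or spread only at vertices with index in $\{c-1\}\cup\{i: c-g<i<c\}$. These indices are pairwise incongruent modulo $g$. The two indices of an arc are congruent modulo $g$, and they differ because $c\nmid b$. So each arc was modified at no more than one end. Each of the $2(2k-1)$ original bricks thus accounts for at most two families.

The functions $\tilde a^\omega$ have coefficient $K$. Each image created by spreading has coefficient at least $\min\{K-1,5b\}=5b$. An unmodified arc has coefficient at least $(q+1)K-T\ge K$. An arc spread at an index below $c-1$ retains a coefficient of at least $(q+1)K-q(5b+c)=K$. An arc leaving index $c-1$ has coefficient $K$, except that for $g\ge2$ the arc leaving $(c-1,+)$ has coefficient
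\[
 K+E_{g-1}-q\xi_{g-1}=K+\xi_{g-1}-\xi_{g-2}\ge K-c=5b .
\]
So all coefficients are at least $5b$.
\end{Proof}

If $c$ divides $b$, a smaller threshold is possible.

\begin{Proposition}\label{prop_div}
If $c\mid b$, then $n_q^b(k,d)=G(d)$ for all $d\ge6b\,q^c[b]/[c]$. For $c=1$ this holds for all $d\ge q[b]$.
\end{Proposition}
\begin{Proof}
Let $Q:=q^c$, $m:=b/c$, and $V=\F_Q^{m+1}$. The $N:=[k]/[c]$ hyperplanes of $V$ over $\F_Q$ form a system $\cD$ with $f_{\cD}=1$. Suppose that $\cD$ is contained in a closed system with constant function $s_0$, which then has $s_0N$ elements. Add elements of $\cD$ as evenly as possible, using Lemma~\ref{lem_surgery}(c). For every $n\ge s_0N$ this gives a closed system with $n$ elements and function at most $\lceil n/N\rceil$. If $d\ge s_0q^c[b]/[c]$ and $n=G(d)$, then $h\ge0$ yields $n\ge s_0N$ and $s\ge\lceil n/N\rceil$, so the bound is attained. For $c=1$ we can take $s_0=1$ by Lemma~\ref{lem_singer}. It remains to reach $s_0=6b$ for $c\ge2$.

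Take an $\F_Q$-basis $e_0,\dots,e_m$ with coordinates $y_0,\dots,y_m$. It partitions $\cD$ into bricks, namely the $m+1$ coordinate hyperplanes and, for $0\le i<m$, the set $\cD_i$ of hyperplanes $y_i=\sum_{j>i}\kappa_jy_j$ with not all $\kappa_j$ zero. Indeed, $\cD_i$ is an orbit as in the proof of Lemma~\ref{lem_brick}, where $U=\langle e_0,\dots,e_i\rangle_{\F_Q}$, $W=\{y_i=0\}$, and $A=\langle e_{i+1},\dots,e_m\rangle_{\F_Q}$ is viewed as an extension field of $\F_Q$.

Take a second basis with $e_0'=e_0+\dots+e_m$ such that $H':=\langle e_1',\dots,e_m'\rangle_{\F_Q}$ is not a coordinate hyperplane of the first basis. Its brick $\cD_0'$ consists of all hyperplanes that miss $e_0'$, except $H'$. So it contains all coordinate hyperplanes of the first basis. For each $i<m$ it also contains at least one of the $Q-2\ge2$ hyperplanes $y_i=\kappa y_m$ with $\kappa\ne0,1$. Thus $\cD_0'$ meets every brick of the first partition.

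Fix a flag $\Phi_S$ in each $S\in\cD$. For each brick $\cB$ of either partition, Lemma~\ref{lem_surgery}(b) gives a tour with system $\overline{\cB}+2b\cB$ that visits $\Phi_S$ for all $S\in\cB$. By Lemma~\ref{lem_surgery}(a) all these tours can be merged. The result contains $\cD$ and has function $2\cdot3b$.
\end{Proof}

\begin{Theorem}\label{thm_main}
For every prime power $q$ and all $k>b\ge2$ we have
\[
 n_q^b(k,d)=\left\lceil\frac{g_q(k,q^{b-1}d)}{[b]}\right\rceil
 \qquad\text{for all}\quad d\ge14(k+b)\,q^{k-b}\,\frac{q^b-1}{q-1}.
\]
In particular, $D_q^b(k)<56kq^{k-1}$.
\end{Theorem}
\begin{Proof}
By Proposition~\ref{prop_div} we may assume $c\nmid b$. Let $n=G(d)$. From $h\ge0$ and (\ref{eq_h}) we get $s\ge14(k+b)[c]=(20b+6c+8k)[c]$. Take $s'$, $\cX$, and $r$ from Proposition~\ref{prop_flow}. Then $\lambda:=(s-s')/[c]$ is an integer with $\lambda\ge8k-1>r$. Proposition~\ref{prop_assembly} with $\varepsilon=\varepsilon_0$ gives a closed system $\cS$ with $f_{\cS}=s-f_{\cX}-f_{\cE}\le s$. Summing over all hyperplanes, we find $\#\cS\cdot[c]=s[k]-\sum_{i\ge0}\varepsilon_iw_i=n[c]$. So $\#\cS=n$.
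\end{Proof}
Forgetting the order of the $b$-spaces, we obtain the same threshold for $\F_q$-linear additive codes of size $q^k$ over $\F_{q^b}$.

\section{The order of magnitude of $\mathbf{D_q^b(k)}$}
\label{sec_order}
Let $\cS$ be a system with $\#\cS=n$ and $f_{\cS}\le s$. Put $z_H:=s-f_{\cS}(H)$, so that $0\le z_H\le s$ and $\sum_Hz_H=h$. For $v\in V$ let $\psi(v):=\sum_{H\not\ni v}z_H$. Then $\psi(0)=0$, and for $v\ne0$ counting gives
\begin{equation}\label{eq_psi}
 \psi(v)=q^{c-1}\bigl(sq^b-\#\{S\in\cS: v\notin S\}\bigr).
\end{equation}
We combine this divisibility with a second moment, in the manner of Bose and Bush \cite{BB} and of Drake and Freeman \cite{DF}.

\begin{Lemma}\label{lem_var}
If $h=\sum\varepsilon_iw_i$ with integers $\varepsilon_i$, and $E:=\sum\varepsilon_iq^i$ lies in $[0,q^c]$, then
\[
 E(q^c-E)\le(q-1)\sum_Hz_H^2\le(q-1)sh .
\]
\end{Lemma}
\begin{Proof}
For uniformly random $v\in V$ the events $v\notin H$ are pairwise independent and have probability $1-1/q$. So the integer-valued variable $\psi(v)/q^{c-1}$ has mean $(q-1)h/q^c=\sum\varepsilon_i-\theta$, where $\theta:=E/q^c$, and variance $(q-1)q^{-2c}\sum z_H^2$. An integer-valued variable with this mean has variance at least $\theta(1-\theta)$.
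\end{Proof}

\begin{Proposition}\label{prop_lower}
If $c\nmid b$, then $D_q^b(k)\ge\bigl(\tfrac14-O(1/q)\bigr)q^{k-1}$, with an absolute implied constant.
\end{Proposition}
\begin{Proof}
Let $q$ be large, and write $y\approx y'$ for $y=(1+O(1/q))y'$. We choose $h=\sum\varepsilon_iw_i=O(q^c)$ and $s$ with $s[k]\equiv h\pmod{[c]}$ so that Lemma~\ref{lem_var} is violated. Then (\ref{eq_h}) defines integers $n$ and $d\approx sq^b$. No system with these parameters exists, so $n_q^b(k,d)>n\ge G(d)$ by Lemma~\ref{lem_arith}(a). Put $m:=\lfloor q/2\rfloor$.

Let $g\ge2$, so that $c\ge2g\ge g+2$. Take $h=mw_{c-1}+(q-m)w_{c-1-g}+w_1$. Then $h\approx q^c$ and $E\approx q^c/2$. Modulo $[g]$ we have $h\equiv-(q[g-1]+1)\equiv0$. So the solutions $s$ of the congruence form a residue class modulo $[c]/[g]=O(q^{c-2})$. The largest one with $(q-1)sh<E(q^c-E)$ satisfies $s\approx q^{c-1}/4$.

Let $g=1$. For $0\le i<c$ define $0\le\nu_i<c$ by $\nu_ib\equiv i\pmod c$, and put $\rho_i:=\sum_{j:\,\nu_j<\nu_i}q^j$. Modulo $[c]$ we have
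\[
 \rho_i[k]\equiv\sum_{0\le\nu<\nu_i}q^{\nu b}[b]=[\nu_ib]\equiv[i]\equiv-w_i .
\]

Suppose first that $\nu_{c-1}<\nu_{c-2}$. Then $\rho_{c-1}=O(q^{c-3})$ and $[c]-\rho_{c-2}\approx q^{c-2}$. With $m':=\lfloor q/4\rfloor$ take
\[
 h=mw_{c-1}+m'w_{c-2},\qquad s=m'([c]-\rho_{c-2})-m\rho_{c-1}\approx q^{c-1}/4 .
\]
Then $(q-1)sh\approx\frac3{16}q^{2c}$, while $E(q^c-E)\approx\frac14q^{2c}$.

Suppose finally that $\nu_{c-2}<\nu_{c-1}$. Then $\rho_{c-1}\approx q^{c-2}$. Take
\[
 h=E=2q^{c-1},\qquad s=[c]-2\rho_{c-1}=\bigl(1-1/q+O(q^{-2})\bigr)q^{c-1}.
\]
As $2s\le h\le3s$, convexity gives $\sum z_H^2\le2s^2+(h-2s)^2=(2-4/q+O(q^{-2}))q^{2c-2}$. This is less than $E(q^c-E)/(q-1)=(2-2/q+O(q^{-2}))q^{2c-2}$.
\end{Proof}
The proof did not use closedness, so it applies to additive codes too.

For $c=1$ we need cyclic orderings of points in which any $k$ consecutive points are independent. Ding, Zhang, and Ge \cite{DZG} found such orderings of all lengths for $b\le4$ and $q\ge3$. For $q\ge b\ge5$ they reached lengths up to about $q^b-bq^{b-1}$ by a greedy argument. We close the remaining gap for large $q$.

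\begin{Proposition}\label{prop_c1}
If $k=b+1$ and $q$ is sufficiently large in terms of $b$, then $D_q^b(k)=b-1$.
\end{Proposition}
\begin{Proof}
For $d\le q[b]=[k]-1$ we have $G(d)=d+1$. Since $n\ge k$ is necessary, the bound is not attained for $d<b$. By Proposition~\ref{prop_div} it remains to find a tour with $n$ different $b$-spaces for each $k\le n\le[k]$.

It suffices to find a cyclic sequence of pairwise non-proportional linear forms $\varphi_0,\dots,\varphi_{n-1}$ in which any $k$ consecutive ones are independent. Indeed, let $v_i\ne0$ be annihilated by $\varphi_{i-b+1},\dots,\varphi_i$. Then $\varphi_{i+1}$ annihilates $v_{i+1},\dots,v_{i+b}$ but not $v_i$. So the $v_i$ form a tour with $S_i=\ker\varphi_i$.

Start with a basis of the dual space. A form inserted at a given place has to avoid $k$ hyperplanes and the points already used. This yields all $n\le[k]-k[k-1]$.

For the remaining $n$ identify the dual space with $\F_{q^k}$. There are $\phi(q^k-1)/k$ monic primitive polynomials of degree $k$, where $\phi$ is Euler's function. For large $q$ this exceeds $kq^{k-1}$, so one of them has no zero coefficient. If $\alpha$ is a root, then any $k$ out of $k+1$ consecutive powers of $\alpha$ are independent. Hence we may delete from $1,\alpha,\dots,\alpha^{[k]-1}$ any of the terms $\alpha^{jk}$ with $0\le j<\lfloor[k]/k\rfloor$. For $q\ge k^2$ there are at least $k[k-1]$ such terms.
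\end{Proof}

\begin{Theorem}\label{thm_order}
Let $k>b\ge2$.
\begin{itemize}
\item[(a)] If $k-b$ does not divide $b$, then $\bigl(\frac14-O(1/q)\bigr)q^{k-1}\le D_q^b(k)<56kq^{k-1}$.
\item[(b)] If $k-b\ge2$ divides $b$, then $(k-b-1)q^b\le D_q^b(k)<12bq^b$.
\item[(c)] If $k=b+1$, then $D_q^b(k)=b-1$ for all sufficiently large $q$.
\end{itemize}
\end{Theorem}
\begin{Proof}
Parts (a) and (c) are Theorem~\ref{thm_main} and Propositions~\ref{prop_lower} and~\ref{prop_c1}. In (b) we have $q^b\le q^c[b]/[c]<2q^b$, so the upper bound follows from Proposition~\ref{prop_div}. For $s=c-1$ and $d=sq^c[b]/[c]$ we have $h=0$, so $G(d)\le d+c-1$. On the other hand, any $k-1$ consecutive columns of a generator matrix lie in a hyperplane. This gives the Singleton-type bound $n_q^b(k,d)\ge d+c$ of \cite{DZG}.
\end{Proof}

Finally we show that the factor $56k$ in (a) cannot be replaced by a constant. We use a theorem of Ward \cite{Wa2}: if $q$ is prime, a linear code with minimum Hamming distance $\delta$ has length $g_q(k,\delta)$, and $q^e\mid\delta$, then $q^e$ divides all its weights. The last step of the proof is the argument behind Ward's bound for divisible codes \cite{Wa1}.

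\begin{Proposition}\label{prop_sqrt}
For fixed $b$ and a fixed prime $q$ we have $D_q^b(k)\ge\bigl(\sqrt{k/2}-O(1)\bigr)q^{k-b}$ as $k\to\infty$.
\end{Proposition}
\begin{Proof}
Let $m$ be the largest multiple of $b[b]$ with $2m(m+1)<k$. Put $\sigma:=m-[b]$ and $d:=\sigma q^c-\sum_{t=1}^mq^{c-t}$, so that $d>(\sigma-1)q^c$. The number $g_q(k,q^{b-1}d)=\sigma[k]-\sum_{t=1}^m[k-t]$ is divisible by $[b]$. For $n=G(d)$, Equation~(\ref{eq_L}) thus gives $h=\sum_{t=1}^mw_{c-t}<2mq^{c-1}$. Comparing $(q-1)h=q^c(sq^b-n)+d$ with $(q-1)h=(m-\sigma)q^c+d$, we find $sq^b-n=[b]>0$.

Suppose that a system with $n$ elements and $f_{\cS}\le s$ exists. The points of its elements define a code of length $g_q(k,q^{b-1}d)$ with Hamming weights $q^{b-1}(d+z_H)$. By Ward's theorem $q^{c-m}$ divides every $z_H$. Put $u(v):=\psi(v)/q^{c-m}$. By (\ref{eq_psi}) we have $u(v)/q^{m-1}\in\{1,\dots,2m\}$ for all $v\ne0$. Therefore
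\[
 \sum_{v\in V}\ \prod_{l=1}^{2m}\bigl(u(v)-lq^{m-1}\bigr)=(2m)!\,q^{2m(m-1)} .
\]
The number of vectors outside $j$ given hyperplanes is divisible by $q^{k-j}$. So the left-hand side is divisible by $q^{k-2m}$. This forces $k-2m\le2m+2m(m-1)$, contrary to the choice of $m$.
\end{Proof}

\section{Conclusion}
\label{sec_concl}
Theorem~\ref{thm_main} gives $n_q^b(k,d)$ for all $d\ge14(k+b)q^{k-b}[b]$. Theorem~\ref{thm_order} determines the exponent of $q$ in the threshold for all $k>b\ge2$. The dependence on $k$ is not settled. For fixed $b$ and a fixed prime $q$, the ratio $D_q^b(k)/q^{k-1}$ grows at least like $\sqrt k$ and at most like $k$. For large $q$ and $(k-b)\nmid b$ we do not know whether this ratio is bounded by an absolute constant or grows with $k$, as it does for the Hamming metric. We also leave open whether Proposition~\ref{prop_c1} holds for every $q$.

\end{document}
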